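\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage{algorithm,algpseudocode}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newcommand{\PKL}{\texorpdfstring{$P^{(K)}_L$}{P(K)L}}

\title{Arbitrary-length analogs to de Bruijn sequences by dealing cards}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Call a cyclic sequence of $L$ characters from an alphabet of size $K$ a \PKL-sequence if, for each $m \leq L$, it contains every length-$m$ string $\lfloor L/K^m \rfloor$ or $\lceil L/K^m \rceil$ times. Nellore and Ward proved that one exists for all $K \geq 2$ and $L \geq 1$ and can be generated in $O(L)$ time and $O(L \log K)$ space. We give a short proof of this theorem, including both bounds. Repeatedly dealing $L$ cards into $K$ piles produces the required counts, and a single Eulerian circuit on packets of cards turns them into a sequence.
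\end{abstract}

\section{Introduction}

\subsection{Preliminaries}

A \textit{necklace} of length $L$ is a sequence of characters $c_i$ indexed by the integers modulo $L$ and considered up to rotation. A string of length $m \leq L$ \textit{occurs} in it once for each index $i$ at which that string equals $c_{i-m+1} \cdots c_i$. A necklace on $K$ characters in which each length-$N$ string occurs exactly once is a \textit{de Bruijn sequence} of order $N$. Its length is necessarily $K^N$.

The classical proof that de Bruijn sequences exist \cite{debruijn,good} is brief. Regard each length-$N$ string as an edge from its first $N-1$ characters to its last $N-1$ characters, and follow an Eulerian circuit of the resulting \textit{de Bruijn graph}. Our aim is a proof of the same kind for every length.

\subsection{\PKL-sequences}

The following definition and theorem are due to Nellore and Ward \cite{nw}.

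\begin{defn}[\PKL-sequence]
A necklace of length $L$ on an alphabet of size $K$ is \textit{balanced at $m$} if each length-$m$ string on that alphabet occurs in it $\lfloor L/K^m \rfloor$ or $\lceil L/K^m \rceil$ times. It is a \textit{\PKL-sequence} if it is balanced at every $m$ with $1 \leq m \leq L$.
\end{defn}

\begin{thm}\label{thm:nw}
For all $K \geq 2$ and $L \geq 1$, a \PKL-sequence exists, and one can be generated in $O(L)$ time and $O(L \log K)$ space.
\end{thm}

For example, $0111101000$ is a $P^{(2)}_{10}$-sequence. Each character occurs five times, each length-$2$ string two or three times, each length-$3$ string once or twice, and no longer string more than once.

\subsection{\PKL-sequences vs.\ related sequences}

Three neighboring notions have been studied at every length.
\begin{enumerate}
\item A \textit{cut-down de Bruijn sequence}, called a Lempel-Radchenko sequence in \cite{nw}, repeats no string of length $\lceil \log_K L \rceil$. See \cite{yoeli,lempel71} for existence and \cite{cgs} for efficient generation.
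\item A \textit{generalized de Bruijn sequence} in the sense of Gabric, Holub, and Shallit \cite{ghs} must in addition contain every string of length $\lfloor \log_K L \rfloor$. It need not be balanced at shorter lengths.
\item A \textit{uniform word} in the sense of Carpi and de Luca \cite{cdl} is a noncyclic string in which the counts of any two strings of equal length differ by at most one. They construct uniform words of every length. The cyclic condition is different: the ternary string $01021$ is uniform, but as a necklace it contains $10$ twice. (We have not compared the proofs of \cite{cdl} with ours.)
\end{enumerate}

\subsection{Recursive constructions vs.\ Eulerian constructions}

The only earlier proof of Theorem~\ref{thm:nw} we know of is the one in \cite{nw}, which recurses on the base-$K$ digits of $L$. Each round lifts a necklace through Lempel's D-morphism \cite{lempel70}, joins the resulting necklaces, and lengthens some runs. The joins fall into four cases, two of which use an auxiliary join graph, and the lengthening requires a further invariant on runs of zeros.

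Our proof borrows from two other lines of work.
\begin{enumerate}
\item Following \cite{yoeli,lempel71}, the authors of \cite{ghs} find an $L$-edge subgraph of a de Bruijn graph with equal in- and outdegrees, exchange edges until it is connected, and take an Eulerian circuit. Our packets do the job of those exchanges, but they are fixed in advance, so no components need to be found.
\item Higgins \cite{higgins} obtains de Bruijn sequences by inverting the Burrows-Wheeler transform on concatenations of permutations of the alphabet. Fici and Gabory \cite{fg} study such inverses at all lengths divisible by $K$. The deal defined below is the standard permutation, in the Burrows-Wheeler sense, of the periodic string $0, 1, \ldots, K-1, 0, 1, \ldots$ cut off at length $L$. That its blocks are intervals is the familiar principle behind radix sort and backward search \cite{fm}.
\end{enumerate}

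\subsection{Our contribution}

We prove Theorem~\ref{thm:nw} by writing down one graph, every Eulerian circuit of which spells a \PKL-sequence. When $L$ is a power of $K$, it is the de Bruijn graph. The idea is that when a deck is dealt repeatedly into $K$ piles, cards that have visited the same piles lie together, so the next deal divides them as evenly as possible. There are no lifts, joins, or later corrections, and the only result we quote is the Euler-Hierholzer theorem.

Section~\ref{sec:gen} contains the whole proof, and Section~\ref{sec:disc} raises two questions. For readers who want existence alone, the appendix gives a separate argument that is shorter still.

\section{Generating \PKL-sequences}\label{sec:gen}

\subsection{Additional notation and conventions}

Write $[j] = \{0, \ldots, j-1\}$ and take the alphabet to be $[K]$. The letters $a,b,c,d$ denote characters, $\omega$ and $\nu$ denote strings, $\varepsilon$ is the empty string, and $\mathbf{0}_m$ is the string of $m$ zeros. Juxtaposition is concatenation. A string $c_0 \cdots c_{m-1}$ is encoded as the integer $\sum_i c_i K^i$. Strings of equal length are ordered by their codes, so the last character is the most significant. Space is measured in bits, and arithmetic and array access on $O(\log(K+L))$-bit integers take constant time.

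The Euler-Hierholzer theorem \cite{hierholzer} concerns a finite directed multigraph that is connected when directions are ignored and has indegree equal to outdegree at each vertex. It says that such a graph has an \textit{Eulerian circuit}, a closed walk using every edge exactly once. Hierholzer's algorithm, in its usual stack form, finds one by maintaining a trail that starts out empty at any vertex. If an unused edge leaves the end of the trail, that edge is marked used and appended. Otherwise, the last edge of the trail is moved to the front of the output. After two such steps per edge, the output is an Eulerian circuit.

\subsection{The deal}

Number the positions in a deck of $L$ cards by $[L]$. Deal the card at position $x$ to pile $r(x) := x \bmod K$, keeping the order within each pile, and reassemble the piles in the order $0, \ldots, K-1$.

\begin{defn}[Deal, histories, and blocks]
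The \textit{deal} is the permutation $\pi$ of $[L]$ for which $\pi(x) < \pi(y)$ exactly when $r(x) < r(y)$, or $r(x) = r(y)$ and $x < y$. The length-$m$ \textit{history} of a position $x$ is the string
\[
\eta_m(x) := r(\pi^{-m}(x)) \cdots r(\pi^{-2}(x))\, r(\pi^{-1}(x))\,.
\]
The \textit{block} of a length-$m$ string $\omega$ is $B(\omega) := \{x \in [L] : \eta_m(x) = \omega\}$.
\end{defn}

So a history lists the last $m$ piles a card visited on its way to $x$. By definition, $\eta_m(x)$ is a suffix of $\eta_{m+1}(x)$, and
\begin{equation}\label{eq:shift}
\eta_{m+1}(\pi(x)) = \eta_m(x)\, r(x)\,, \qquad \text{that is,} \qquad B(\omega c) = \pi\bigl(\{x \in B(\omega) : r(x) = c\}\bigr)\,.
\end{equation}

\begin{lem}\label{lem:blocks}
For each $m \geq 0$, the history $\eta_m(x)$ is nondecreasing in $x$, and the block of each length-$m$ string is an interval of $\lfloor L/K^m \rfloor$ or $\lceil L/K^m \rceil$ positions.
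\end{lem}

\begin{proof}
This is clear for $m = 0$; assume it for $m$. The deal sorts positions by $r(x)$ and breaks ties by $x$, so it puts the strings $\eta_m(x)\,r(x)$ in nondecreasing order. By \eqref{eq:shift}, $\eta_{m+1}$ is nondecreasing, and so its blocks are intervals. An interval of $t$ integers has $\lfloor t/K \rfloor$ or $\lceil t/K \rceil$ members in each residue class modulo $K$. Applying this to $B(\omega)$ in \eqref{eq:shift} gives
\[
\lfloor L/K^{m+1} \rfloor = \bigl\lfloor \lfloor L/K^m \rfloor / K \bigr\rfloor \leq |B(\omega c)| \leq \bigl\lceil \lceil L/K^m \rceil / K \bigr\rceil = \lceil L/K^{m+1} \rceil\,. \qedhere
\]
\end{proof}

\subsection{Algorithm and analysis}

If $L < K$, the necklace $0, 1, \ldots, L-1$ repeats no string and settles Theorem~\ref{thm:nw}. So from now on assume $L \geq K$, and define $N \geq 1$ by
\[
K^N \leq L < K^{N+1}\,.
\]
By Lemma~\ref{lem:blocks}, the block of a length-$N$ string has between $1$ and $K$ positions, and the block of a length-$(N-1)$ string $\omega$ is the union of the $K$ consecutive intervals $B(a\omega)$ for $a \in [K]$.

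\begin{defn}[Packet graph]\label{def:packets}
For each length-$(N-1)$ string $\omega$, divide $B(\omega)$ into \textit{packets} by going through the blocks $B(a\omega)$ in order. The first block opens a packet. Each later block is added to the current packet if the result has at most $K$ positions, and opens a new packet otherwise. The \textit{packet graph} $G$ has the packets as its vertices. Each $x \in [L]$ is an edge of $G$, labeled $r(x)$, from the packet containing $x$ to the packet containing $\pi(x)$.
\end{defn}

\begin{lem}\label{lem:euler}
The packet graph has an Eulerian circuit.
\end{lem}

\begin{proof}
Since $\pi$ is a permutation, the indegree and outdegree of a packet both equal its size. It remains to show that $G$ is connected.

Let $\omega$ have length $N-1$, let $P$ and $Q$ be consecutive packets in $B(\omega)$, and let $x$ be the first position of $P$. Since $|P| \leq K < |P| + |Q|$, the position $x + K$ is in $Q$. By \eqref{eq:shift}, the edges $x$ and $x+K$ both end at the packet containing $B(\omega\, r(x))$. Hence all packets in $B(\omega)$ lie in one component $C(\omega)$.

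Let $\omega'$ be $\omega 0$ with its first character deleted. The block $B(\omega 0) \subseteq B(\omega')$ is nonempty, so by \eqref{eq:shift} some edge leads from a packet in $B(\omega)$ to a packet in $B(\omega')$. Thus $C(\omega) = C(\omega')$. Repeating this $N-1$ times gives $C(\omega) = C(\mathbf{0}_{N-1})$ for every $\omega$.
\end{proof}

The procedure \textsc{DealAndTour} computes the block sizes, forms the packets, and reads off a circuit.

\begin{algorithm}[H]
\begin{algorithmic}[1]
\Statex \texttt{// Input: $L \geq K \geq 2$, with $N := \lfloor \log_K L \rfloor$. Output: a \PKL-sequence.}
\Procedure{DealAndTour}{$K$, $L$}
\State Set $s(\varepsilon)$ to $L$.
\For{$m := 0$ \textbf{to} $N-1$}
  \State Set $x$ to $0$.
  \For{each length-$m$ string $\omega$, in increasing order}
    \State For each $c \in [K]$, set $s(\omega c)$ to $\lceil (x + s(\omega) - c)/K \rceil - \lceil (x - c)/K \rceil$.\label{line:size}
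    \State Set $x$ to $x + s(\omega)$.
  \EndFor
\EndFor
\State Form the packets of Definition~\ref{def:packets} from the sizes $s(\nu)$ for $\nu$ of length $N$.\label{line:pack}
\State \Return the necklace of labels along an Eulerian circuit of $G$\label{line:tour}
\EndProcedure
\end{algorithmic}
\end{algorithm}

\begin{thm}\label{thm:correct}
The output of \textsc{DealAndTour}$(K, L)$ is a \PKL-sequence, whichever Eulerian circuit is used.
\end{thm}

\begin{proof}
Line~\ref{line:size} counts the integers congruent to $c$ among $x, \ldots, x + s(\omega) - 1$. By Lemma~\ref{lem:blocks} and induction on $m$, this interval is $B(\omega)$, and so $s(\omega c) = |B(\omega c)|$ by \eqref{eq:shift}. The packets are therefore formed correctly, and a circuit exists by Lemma~\ref{lem:euler}.

Let its edges in order be $x_i$, with $i$ taken modulo $L$, and put $c_i = r(x_i)$. The positions $\pi(x_{i-1})$ and $x_i$ lie in the same packet, so their histories agree at all lengths up to $N-1$. For $1 \leq m \leq N$, \eqref{eq:shift} then gives
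\[
\eta_m(\pi(x_i)) = \eta_{m-1}(x_i)\, c_i = \eta_{m-1}(\pi(x_{i-1}))\, c_i\,,
\]
and by induction on $m$,
\begin{equation}\label{eq:window}
\eta_m(\pi(x_i)) = c_{i-m+1} \cdots c_i\,.
\end{equation}
As $i$ varies, $\pi(x_i)$ takes each value in $[L]$ once. So a string $\omega$ of length $m \leq N$ occurs $|B(\omega)|$ times, and the output is balanced at $m$ by Lemma~\ref{lem:blocks}.

For $m > N$ we have $0 < L/K^m < 1$, so it suffices to show that $c_{i-N} \cdots c_i$ determines $i$. By \eqref{eq:window}, its first $N$ characters identify the block containing $\pi(x_{i-1})$, and hence the packet containing $x_i$. That packet is an interval of at most $K$ positions, so $c_i = x_i \bmod K$ identifies $x_i$, and hence $i$.
\end{proof}

For example, take $K = 2$ and $L = 10$, so that $N = 3$. Vertical lines separate the packets.
\[
\begin{array}{c||cc|c|cc|cc|c|cc}
x & 0 & 1 & 2 & 3 & 4 & 5 & 6 & 7 & 8 & 9 \\ \hline
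\pi(x) & 0 & 5 & 1 & 6 & 2 & 7 & 3 & 8 & 4 & 9 \\
\eta_3(x) & 000 & 000 & 100 & 010 & 110 & 001 & 101 & 011 & 111 & 111
\end{array}
\]
The edges $0,1,5,7,9,8,3,6,4,2$ form an Eulerian circuit. Reducing them modulo $2$ gives $0111101000$.

The resource bounds complete the proof of Theorem~\ref{thm:nw}.

\begin{thm}
\textsc{DealAndTour} can be implemented in $O(L)$ time and $O(L \log K)$ space, with implied constants independent of $K$.
\end{thm}

\begin{proof}
Tables are indexed by the codes of strings. Line~\ref{line:size} computes $K + \cdots + K^N \leq 2L$ sizes, each in constant time. By Lemma~\ref{lem:blocks}, a size at length $m$ can be stored as one bit, its excess over $\lfloor L/K^m \rfloor$.

Line~\ref{line:pack} is one more pass through the length-$N$ strings with a running position $x$. Name each packet by the string $a\omega$ of its first block. For each length-$N$ string $b\omega$, store the character $a$ for which $a\omega$ names the packet containing $B(b\omega)$. For each packet, store the label of its first unused outgoing edge and the number of such edges. Using that edge increments the label modulo $K$ and decrements the number. These tables hold at most $3L$ integers between $0$ and $K$.

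On Line~\ref{line:tour}, run Hierholzer's algorithm from the packet containing $B(\mathbf{0}_N)$. Store the trail as the string consisting of $\mathbf{0}_N$ followed by its labels, and let $\nu$ be the last $N$ characters of that string. The trail always ends at the packet containing $B(\nu)$, because by \eqref{eq:shift} an edge labeled $c$ from the packet containing $B(b\omega)$ ends at the packet containing $B(\omega c)$. The code of $\nu$ is updated in constant time when a character is appended or removed, so each of the $2L$ steps takes constant time. The trail and the output together hold at most $N + L$ characters.
\end{proof}

\section{Discussion}\label{sec:disc}

We have obtained \PKL-sequences in the way de Bruijn sequences are usually obtained, from the Eulerian circuits of one graph. The deal provides balance at lengths up to $N$. The packets are small enough to prevent longer repeats and large enough to connect the graph. Two questions from \cite{nw} have natural versions in this setting.
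\begin{enumerate}
\item How many \PKL-sequences arise from $G$? The proof of Theorem~\ref{thm:correct} recovers a circuit from its labels, so the number of Eulerian circuits of $G$, up to rotation, is a lower bound on the number of \PKL-sequences.
\item Does $G$ have a spanning tree, directed toward a root, whose edge out of a given packet can be computed in time polynomial in $\log L$? Leaving each packet by its tree edge last yields an Eulerian circuit, so this could lead to a shift rule.
\end{enumerate}

\section*{Appendix: Existence alone}

This argument is independent of Section~\ref{sec:gen} and does not give the time bound. Its one move is the transposition of segments used by Ukkonen \cite{ukkonen} and Pevzner \cite{pevzner} to relate strings with equal substring counts. Extremal characterizations of uniform words appear in \cite{cdl}.

Given a necklace, let $n(\nu)$ be the number of occurrences of $\nu$, and let $S_m$ be the sum of $n(\nu)^2$ over all length-$m$ strings $\nu$.

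\begin{prop}
A length-$L$ necklace on $[K]$ for which $(S_1, \ldots, S_L)$ is lexicographically least is a \PKL-sequence.
\end{prop}

\begin{proof}
If $n(c) \geq n(d) + 2$, changing one $c$ to $d$ lowers $S_1$. So the necklace is balanced at $1$. Suppose it is balanced at some $m < L$. It suffices to show that for each length-$m$ string $a\omega$, the $K$ counts $n(a\omega c)$ differ by at most one. Each is then the floor or ceiling of their mean $n(a\omega)/K$, and hence of $L/K^{m+1}$.

Suppose instead that $n(a\omega c) \geq n(a\omega d) + 2$. Since
\[
\sum_{b \in [K]} \bigl(n(b\omega c) - n(b\omega d)\bigr) = n(\omega c) - n(\omega d) \leq 1\,,
\]
some $b \neq a$ has $n(b\omega d) \geq n(b\omega c) + 1$. View the necklace as a closed walk in the de Bruijn graph whose edges are the length-$m$ strings, so that its length-$(m+1)$ substrings are its pairs of consecutive edges. The walk passes through the vertex $\omega$ at least twice as $a\omega c$ and at least once as $b\omega d$. Cut it at three such visits into closed walks $X$, $Y$, $Z$, whose first and last edges are respectively
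\[
(\omega c,\ a\omega)\,, \qquad (\omega c,\ b\omega)\,, \qquad (\omega d,\ a\omega)\,.
\]
The closed walk $XZY$ has the same edges as $XYZ$, so its necklace has the same $S_1, \ldots, S_m$. At length $m+1$, one $a\omega c$ and one $b\omega d$ have been replaced by $a\omega d$ and $b\omega c$. So $S_{m+1}$ has fallen by
\[
2\bigl(n(a\omega c) - n(a\omega d) - 1\bigr) + 2\bigl(n(b\omega d) - n(b\omega c) - 1\bigr) > 0\,,
\]
contradicting minimality.
\end{proof}

\end{document}
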